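\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\cay}{Cay}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\prob}[1]{\mathsf{P}[#1]}

\title{Canonization of a random circulant graph\\ by a single eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Verbitsky and Zhukovskii proved that color refinement with vertex
individualization canonizes a random circulant (di)graph on $n$ vertices in time
$O(n^2\log n)$ with probability at least $1-n^{-1/2+o(1)}$. Their proof shows that
the whole spectrum is likely to be free of accidental repetitions. We give a short
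proof that examines only one eigenvalue, whose multiplicity is controlled by a
one-line identity. The argument treats graphs and digraphs together, covers all three
standard models of a random circulant, and uses nothing from the isomorphism theory of
circulants. It also lowers the failure probability to $2^{-\Omega(n/\log\log n)}$.
As a by-product, we obtain the optimal bound $O(n^{-1/2})$ for the probability
of an accidental repetition anywhere in the spectrum.
\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Combinatorial refinement and circulant graphs}

Color refinement repeatedly splits the color classes of a graph according to how many
neighbors a vertex has in each class. By a theorem of Babai, Erd\H{o}s, and
Selkow~\cite{BES}, it separates all vertices of almost every graph. On a
vertex-transitive graph it cannot even start. The usual remedy is to
\emph{individualize} a vertex, that is, to give it a color of its own.

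Circulants, the Cayley (di)graphs of cyclic groups, are a basic test case for this
method. Their isomorphism problem was solved in polynomial time by Evdokimov and
Ponomarenko~\cite{EP} and by Muzychuk~\cite{Muz}, with substantial algebraic machinery.
Refinement cannot replace this machinery in the worst case, because the Weisfeiler-Leman
dimension of circulants is unbounded, as shown by Wu, Ren, and Ponomarenko~\cite{WRP}.
The average case is different: Verbitsky and Zhukovskii~\cite{VZ} proved that one
individualized vertex suffices for almost all circulant digraphs, and two suffice
for almost all circulant graphs.

The proof in \cite{VZ}, which is the only one we know of, has two laborious parts. The
first bounds the probability of a collision for every pair of eigenvalues. It distinguishes
three kinds of pairs, one of them with three subcases, and depends on how certain roots of unity
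are placed on the circle. The second part moves the result between different models of a
random circulant. It draws on Muzychuk's isomorphism criterion~\cite{Muz}, on Zibin's
conjecture, proved in~\cite{MKP}, and, in its general form, on the enumeration results
of~\cite{BDM,DSV}. We show that both parts can be avoided.

\subsection{Our contribution: A short proof and a stronger bound}

We assume that $n\ge3$ and identify $\{0,1,\ldots,n-1\}$ with $\bZ_n$.
A \emph{connection set} is a set $S\subseteq\bZ_n\setminus\{0\}$, which in the
undirected case must satisfy $S=-S$. The \emph{Cayley (di)graph} $\cay(S)$ has
vertex set $\bZ_n$ and an edge from $x$ to $y$ whenever $y-x\in S$.
Anything isomorphic to some $\cay(S)$ is a \emph{circulant}.
As in \cite{VZ}, a \emph{uniformly random circulant} can mean a uniform choice of
\begin{itemize}
\item a connection set (the \emph{Cayley model}),
\item an isomorphism class of circulants (the \emph{unlabeled model}), or
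\item a circulant on the vertex set $\{0,1,\ldots,n-1\}$ (the \emph{labeled model}).
\end{itemize}

For a bijection $\ell\colon V(X)\to\{0,1,\ldots,n-1\}$, we write $X^\ell$ for the copy
of $X$ in which each vertex $x$ is renamed $\ell(x)$. A \emph{canonical labeling
algorithm} receives the adjacency matrix of a circulant $X$, with no further
information, and either returns such a bijection or gives up. On isomorphic inputs the
outcome must be the same: either the algorithm gives up on both, or it produces the same
copy $X^\ell$ for both. Euler's totient function is denoted by~$\phi$.

\begin{theorem}[Main Theorem]\label{thm:main}
Color refinement combined with vertex individualization yields a canonical labeling
algorithm for circulants with running time $O(n^2\log n)$. In each of the three models,
for graphs as well as for digraphs, the algorithm succeeds on a uniformly random
$n$-vertex circulant with probability at least
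$$
1-n^3\,2^{-\phi(n)/4}.
$$
\end{theorem}

Since $\phi(n)=\Omega(n/\log\log n)$ \cite[Theorem 328]{HW}, the failure probability is
$2^{-\Omega(n/\log\log n)}$. Theorem~\ref{thm:main} therefore contains the Main Theorem
of~\cite{VZ}, where the bound is $n^{-1/2+o(1)}$. The algorithm is the one from~\cite{VZ};
our contribution is its analysis. The proof imports only two facts: color refinement has a
fast implementation (Proposition~\ref{prop:CR}), and a primitive $g$-th root of unity has
degree $\phi(g)$ over~$\bQ$.

\section{Proof strategy and a further consequence}\label{s:overview}

\subsection{Overview: One eigenvalue is enough}

To handle both cases at once, put $H=\{1\}$ for digraphs and $H=\{1,-1\}$ for graphs.
Let $\zeta=e^{2\pi\mathrm{i}/n}$ and, for $x\in\bZ_n$, let
$$
\theta(x)=\sum_{h\in H}\zeta^{hx}.
$$
Thus, $\theta(x)$ is $\zeta^x$ for digraphs and $2\cos(2\pi x/n)$ for graphs.
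In both cases,
\begin{gather}
\theta(x)=\theta(y)\iff y\in Hx,\label{eq:inj}\\
\theta(x)\,\theta(y)=\sum_{h\in H}\theta(x+hy).\label{eq:prod}
\end{gather}
The adjacency matrix $A$ of $\cay(S)$ has the eigenvectors
$v_a=(\zeta^{ax})_{x\in\bZ_n}$, $a\in\bZ_n$, with the eigenvalues
$$
\lambda_a=\sum_{s\in S}\zeta^{as}.
$$
Note that $\lambda_{ha}=\lambda_a$ for $h\in H$. We call $S$ \emph{generic} if
$$
\lambda_b\ne\lambda_1\quad\text{for all }b\in\bZ_n\setminus H,
$$
and we call a circulant \emph{generic} if it is isomorphic to $\cay(S)$ for a generic~$S$.
The other eigenvalues are free to collide with each other.

\begin{lemma}\label{lem:poly}
If $S$ is generic, then there is a polynomial $p\in\bC[z]$ of degree less than $n$ such that
$p(A)_{x,y}=\theta(x-y)$ for all $x,y\in\bZ_n$.
\end{lemma}

The entry $(A^k)_{x,0}$ counts the walks of length $k$ from $x$ to $0$. By the lemma
and~\eqref{eq:inj}, these counts for $k<n$ determine $x$, up to sign in the undirected case,
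and this is all that the algorithm needs. Walk counts are tied to the spectrum also
in~\cite{Godsil,VZ}, through the rank of the walk matrix. It is the requirement of maximum
rank that brings every eigenvalue into play in~\cite{VZ}.

\begin{theorem}\label{thm:generic}
A uniformly random connection set fails to be generic with probability at most
$n\,2^{-\phi(n)/4}$.
\end{theorem}

The idea is clearest for digraphs. With $\eta=\zeta^b$, the difference $\lambda_1-\lambda_b$
is a random subsum of the numbers $\zeta^j-\eta^j$. The identity
$$
(\zeta^{j+1}-\eta^{j+1})-\eta\,(\zeta^j-\eta^j)=(\zeta-\eta)\,\zeta^j
$$
shows that their rational span has at least half the dimension of $\bQ(\zeta)$.
A random subsum of vectors spanning an $r$-dimensional space vanishes with probability at
most~$2^{-r}$. This last observation is standard and is usually credited to
Odlyzko~\cite{Odl}. Meckes~\cite{Meckes} combined it with the degree of a cyclotomic
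polynomial to bound the probability that an eigenvalue of a random circulant matrix is zero,
and \cite{VZ} uses it for roots of unity lying on a short arc.

The bound in Theorem~\ref{thm:generic} is so small that we can afford to lose a polynomial
factor when changing the model. The next lemma is then sufficient. It is a one-eigenvalue
version of a result of Elspas and Turner~\cite{ET} on circulants without repeated eigenvalues.

\begin{lemma}\label{lem:affine}
Let $S$ and $T$ be connection sets, with $S$ generic. Then every isomorphism
$f\colon\cay(T)\to\cay(S)$ has the form $f(x)=c+kx$ for some $c,k\in\bZ_n$.
\end{lemma}

\subsection{The whole spectrum}

Although Theorem~\ref{thm:main} does not need it, the same identity also gives the main
technical result of~\cite{VZ}, in a sharper form. Say that a circulant has \emph{full spectrum}
if $\lambda_a\ne\lambda_b$ whenever $b\notin Ha$. This means $n$ distinct eigenvalues for a
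digraph and $\lfloor n/2\rfloor+1$ for a graph (\emph{simple} and \emph{saturated} spectrum in
the terminology of~\cite{VZ}).

\begin{theorem}\label{thm:full}
In each of the three models, a uniformly random circulant (di)graph has full spectrum with
probability $1-O(n^{-1/2})$.
\end{theorem}

The error term in \cite{VZ} is $n^{-1/2+o(1)}$. It is also observed there that the
exceptional probability is $\Omega(n^{-1/2})$ for infinitely many~$n$. Hence
Theorem~\ref{thm:full} is optimal, and the bound of Theorem~\ref{thm:main} could not be
reached by way of the whole spectrum.

\subsection{Organization of the paper}

Section~\ref{s:CR} describes the algorithm and shows that it succeeds on generic circulants.
Lemmas~\ref{lem:poly} and~\ref{lem:affine} are proved in Section~\ref{s:poly}, and
Theorem~\ref{thm:generic} in Section~\ref{s:generic}. Section~\ref{s:main} completes the proof of
the Main Theorem. Section~\ref{s:full} is a supplement containing the proof of
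Theorem~\ref{thm:full}.

\section{Color refinement on generic circulants}\label{s:CR}

\subsection{Stable colorings}

A vertex coloring of a (di)graph is \emph{stable} if vertices of the same color have equally
many out-neighbors in every color class. Color refinement computes the coarsest stable
coloring that refines a given one. We use the implementation by Berkholz, Bonsma, and Grohe.

\begin{proposition}[{\cite[Section 3]{BBG}}]\label{prop:CR}
Given an $n$-vertex (di)graph $X$ and a vertex $t$, color refinement computes in time
$O(n^2\log n)$ a stable coloring $C^X_t\colon V(X)\to\{1,\ldots,n\}$ in which no other vertex
has the color of~$t$. The coloring is canonical: $C^Y_{f(t)}(f(x))=C^X_t(x)$ for every
isomorphism $f\colon X\to Y$ and every vertex~$x$.
\end{proposition}

We omit the superscript when $X$ is clear. The next proof uses the well-known fact that
stable colorings respect walk counts; cf.~\cite{PS,VZ}.

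\begin{lemma}\label{lem:colors}
Let $X=\cay(S)$ with $S$ generic. If $C_t(x)=C_t(y)$, then $y-t\in H(x-t)$.
\end{lemma}

\begin{proof}
Let $U\subseteq\bC^{\bZ_n}$ be the space of vectors that are constant on the color classes
of~$C_t$. It contains the unit vector $e_t$, and $AU\subseteq U$ by stability.
Hence it contains $p(A)e_t=(\theta(x-t))_{x\in\bZ_n}$, where $p$ is given by
Lemma~\ref{lem:poly}. Now apply~\eqref{eq:inj}.
\end{proof}

\subsection{The algorithm}

\noindent\textsc{Canonical labeling algorithm} (from \cite{VZ})

\smallskip

\noindent\textsc{Input:} a circulant $X$.
\begin{enumerate}
\item Pick any vertex $t$ and compute $C_t$. In the directed case, set $L(x)=C_t(x)$ and go
  to Step~3.
\item Among the color classes of $C_t$ with exactly two vertices, take the one of smallest
  color; give up if there is none. Pick a vertex $u$ in it, compute $C_u$, and set
  $L(x)=(C_t(x),C_u(x))$.
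\item If $L$ is injective, number the vertices in the increasing (lexicographic) order of~$L$.
  Otherwise give up.
\end{enumerate}

\begin{lemma}\label{lem:alg}
This is a canonical labeling algorithm for circulants. It runs in time $O(n^2\log n)$ and
succeeds on every generic circulant.
\end{lemma}

\begin{proof}
The time bound follows from Proposition~\ref{prop:CR}. By the same proposition, an isomorphism
$X\to Y$ carries each run on $X$ to a run on $Y$ with the same outcome. For canonicity, it thus
suffices to check that any two runs on $X=\cay(S)$ are related by an automorphism. Using a
translation, we may assume that $t=0$, which settles the directed case. In the undirected case,
$x\mapsto-x$ is an automorphism fixing $0$, so it preserves every color class of~$C_0$.
It fixes at most one nonzero vertex, and $\{0\}$ is a class. Therefore, every two-element class
has the form $\{u,-u\}$ with $2u\ne0$, and the two choices in Step~2 are exchanged by this
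automorphism.

Now let $S$ be generic. For digraphs, $C_0$ is injective by Lemma~\ref{lem:colors}.
For graphs, that lemma shows that $\{1,-1\}$ is a class of $C_0$, so Step~2 finds a vertex~$u$.
If $L(x)=L(y)$ for some $x\ne y$, the lemma gives both $y=-x$ and $y-u=-(x-u)$.
Then $2u=0$, a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{lem:poly} and \ref{lem:affine}}\label{s:poly}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
By interpolation, there is a polynomial $p$ of degree less than $n$ that equals $n$ at
$\lambda_1$ and vanishes at all eigenvalues different from $\lambda_1$. As $S$ is generic,
$p(\lambda_a)=n$ for $a\in H$ and $p(\lambda_a)=0$ for $a\notin H$.
Applying $p(A)$ to $e_y=\frac1n\sum_{a\in\bZ_n}\zeta^{-ay}v_a$, we get
$p(A)e_y=\sum_{a\in H}\zeta^{-ay}v_a$. The $x$-th entry of this vector is $\theta(x-y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:affine}]
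Let $A'$ be the adjacency matrix of $\cay(T)$. Since $f$ is an isomorphism,
$$
p(A')_{x+1,x}=p(A)_{f(x+1),f(x)}=\theta\bigl(f(x+1)-f(x)\bigr).
$$
The left-hand side does not depend on $x$, because translations are automorphisms of $\cay(T)$.
By~\eqref{eq:inj}, all the steps $f(x+1)-f(x)$ lie in $Hk$, where $k=f(1)-f(0)$.
Two consecutive steps cannot be opposite, as $f(x+2)\ne f(x)$. Hence every step equals~$k$.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{s:generic}

Fix $a,b\in\bZ_n$ with $b\notin Ha$, and let $g$ be the order of $a$ in the additive
group~$\bZ_n$. Only $a=1$ and $g=n$ are needed here; the general case has the same proof and
will serve in Section~\ref{s:full}. For $j\in\bZ_n$, set
$$
d_j=\theta(aj)-\theta(bj),
$$
and let $D\subset\bC$ be the $\bQ$-linear span of these numbers. By~\eqref{eq:inj}, we have $d_1\ne0$.

\begin{lemma}\label{lem:dim}
$\dim_\bQ D\ge\phi(g)/4$.
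\end{lemma}

\begin{proof}
Let $F$ be the $\bQ$-linear span of the numbers $\theta(aj)$, $j\in\bZ_n$.
For digraphs, $F$ is the field $\bQ(\zeta^a)$, which has dimension $\phi(g)$.
For graphs, $F=\{z+\bar z: z\in\bQ(\zeta^a)\}$ is its real subfield, which has index at most~2.
In either case, $\dim_\bQ F\ge\phi(g)/2$.

By \eqref{eq:prod}, we have $\sum_{h\in H}d_{j+h}=\theta(a)\theta(aj)-\theta(b)\theta(bj)$.
Subtracting $\theta(b)d_j$ gives
$$
\sum_{h\in H}d_{j+h}-\theta(b)\,d_j=d_1\,\theta(aj).
$$
Thus, $d_1F\subseteq D+\theta(b)D$. Since $d_1\ne0$, it follows that
$\dim_\bQ F\le2\dim_\bQ D$.
\end{proof}

Let $J=\{1,\ldots,n-1\}$ for digraphs and $J=\{1,\ldots,\lfloor n/2\rfloor\}$ for graphs.
A uniformly random connection set $S$ is described by independent fair bits $\sigma_j$,
$j\in J$, where $\sigma_j=1$ means that $Hj\subseteq S$. In these terms,
\begin{equation}\label{eq:diff}
\lambda_a-\lambda_b=\sum_{j\in J}c_j\sigma_jd_j,\qquad\text{where }c_j=|Hj|/|H|\in\{1,\tfrac12\}.
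\end{equation}
Since $d_0=0$ and $d_{hj}=d_j$ for $h\in H$, there is a set $B\subseteq J$ such that
$(d_j)_{j\in B}$ is a basis of~$D$. Condition on all the bits outside~$B$.
By linear independence, at most one assignment to the bits in $B$ makes \eqref{eq:diff} vanish.
Therefore,
$$
\prob{\lambda_a=\lambda_b}\le2^{-|B|}\le2^{-\phi(g)/4}.
$$
Taking $a=1$ and summing over $b\notin H$ proves Theorem~\ref{thm:generic}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

By Lemma~\ref{lem:alg}, it is enough to show that a random circulant is non-generic with
probability at most $n^3\,2^{-\phi(n)/4}$. In the Cayley model, this follows from
Theorem~\ref{thm:generic}.

Each of the other two sample spaces is the image of a set $\Omega$ under a natural map~$\psi$.
In the unlabeled model, $\Omega$ consists of all connection sets, and $\psi(S)$ is the
isomorphism class of $\cay(S)$. In the labeled model, $\Omega$ consists of all pairs $(S,\ell)$
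with $S$ a connection set and $\ell$ a permutation of $\bZ_n$, and $\psi(S,\ell)=\cay(S)^\ell$.

In both models, a generic circulant has at most $n^2$ preimages. Indeed, write it as $\psi(S)$
or $\psi(S,\ell)$ with $S$ generic. A preimage $T$ is determined by any isomorphism
$f\colon\cay(T)\to\cay(S)$, and a preimage $(T,\ell')$ is determined by the isomorphism
$f=\ell^{-1}\ell'$ from $\cay(T)$ to $\cay(S)$. By Lemma~\ref{lem:affine}, there are at most
$n^2$ possibilities for~$f$.

Let $\beta$ and $\gamma$ be the numbers of non-generic and generic circulants in the model, and
let $\beta'$ and $\gamma'$ be the total numbers of their preimages. Then $\beta\le\beta'$ and
$\gamma\ge\gamma'/n^2$. Moreover, every preimage of a non-generic circulant has a non-generic
connection set. By Theorem~\ref{thm:generic}, we conclude that
$$
\frac{\beta}{\beta+\gamma}\le\frac{\beta'}{\beta'+\gamma'/n^2}
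\le n^2\,\frac{\beta'}{\beta'+\gamma'}\le n^3\,2^{-\phi(n)/4}.
$$
This proves the Main Theorem.\qed

\section{The whole spectrum: Proof of Theorem \ref{thm:full}}\label{s:full}

We start with the Cayley model and keep the notation of Section~\ref{s:generic}.
By symmetry, assume that the order of $b$ is at most~$g$. The least common multiple $m$ of the
orders of $a$ and $b$ divides $n$ and satisfies $2\le m\le g^2$. We have $d_j=d_1$ for each of
the $n/m$ residues $j\equiv1\pmod m$. Hence the set $I=\{j\in J: d_j=d_1\}$ has at least
$n/(2g^2)$ elements.

Choose $B$ so that $1\in B$; then $B\cap I=\{1\}$. Condition on the bits outside $B\cup I$.
By linear independence, the vanishing of \eqref{eq:diff} prescribes the $|B|-1$ bits in
$B\setminus\{1\}$ as well as the value of $\sum_{j\in I}c_j\sigma_j$. The latter is a
Littlewood-Offord problem, which we handle as Erd\H{o}s did~\cite{Erdos}. Since all $c_j$ are positive,
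the subsets of $I$ with a prescribed sum form an antichain. By Sperner's theorem, they make up a
fraction at most $\binom{|I|}{\lfloor|I|/2\rfloor}2^{-|I|}\le|I|^{-1/2}$ of all subsets. Thus,
$$
\prob{\lambda_a=\lambda_b}\le2^{1-|B|}\,|I|^{-1/2}\le3g\,2^{-\phi(g)/4}\,n^{-1/2}.
$$
The group $\bZ_n$ has at most $k$ elements of order $k$, so at most $g^3$ pairs $(a,b)$ correspond
to a given~$g$. The spectrum therefore fails to be full with probability at most
$$
3n^{-1/2}\sum_{g\ge1}g^4\,2^{-\phi(g)/4}=O(n^{-1/2}).
$$

To pass to the other two models, we count preimages under $\psi$ exactly. Let $S$ be generic.
Every affine bijection $x\mapsto c+kx$ is an isomorphism from $\cay(k^{-1}S)$ to $\cay(S)$, and
by Lemma~\ref{lem:affine} there are no other isomorphisms from a Cayley (di)graph to $\cay(S)$.
So a generic labeled circulant has exactly $n\phi(n)$ preimages. If $kS=S$ for a unit $k$, then
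$x\mapsto kx$ is an automorphism, whence $\theta(k)=p(A)_{k,0}=p(A)_{1,0}=\theta(1)$ and
$k\in H$. So a generic unlabeled circulant has exactly $\phi(n)/|H|$ preimages.
Consequently, conditioned on the circulant being generic, its isomorphism class has the same
distribution in all three models. By Section~\ref{s:main}, this condition fails with
probability $o(n^{-1/2})$ in each of them, and the theorem follows.\qed

\end{document}
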